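\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Hm}{\mathbf{H}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Pavg}{P_{\mathrm{avg}}}
\newcommand{\Pinv}{P_{\mathrm{inv}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{A Short Proof for the Secrecy Outage Capacity\\ of Fading Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the formula of Gungor, Tan, Koksal, El-Gamal and Shroff for the secrecy outage capacity of block fading channels. One argument covers both full and main channel state information (CSI) at the transmitter. Each message is padded with a random function of everything sent before it, and is then carried by an ordinary channel code. The leakage of the whole session is bounded by one application of Jensen's inequality, with no key buffer and no privacy amplification theorem. The converse includes a proof that stationary power control suffices and that the maximum in the formula is attained. The equivocation of a message must be conditioned on the other messages: we show that the formula is false without this conditioning, which the original arXiv text omits.
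\end{abstract}

\section{Introduction}

Fading helps a secure wireless link in the long run and hurts it in the short run. Over many blocks there are chances to send bits that an eavesdropper misses, but the block in which an urgent message arrives may offer none. The secrecy outage capacity measures the constant rate that can nevertheless be delivered securely and on time in all but a fraction $\epsilon$ of the blocks.

The subject begins with Wyner's wiretap channel \cite{Wyner} and its Gaussian version \cite{LH}. Gopala, Lai and El~Gamal \cite{GLE} found the secrecy capacity under fading when delay is unconstrained. Khalil \emph{et al.} \cite{Khalil1,Khalil2} met a one-block deadline by saving secret keys in good blocks and spending them later as one-time pads. Gungor \emph{et al.} \cite{G} developed this idea into exact formulas for the secrecy outage capacity with full CSI and with main CSI. Stored keys also underlie the later delay limited scheme of \cite{Bas}. We know of no proof of the formulas by another route.\footnote{A journal version of \cite{G} appeared as \cite{GJ}. Our comparisons refer to the arXiv text.}

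The achievability proof in \cite{G} fills key buffers in one super-block and drains them in the next. It obtains the keys by quantizing the eavesdropper's signal, passing to smooth min-entropy and quoting a privacy amplification theorem. It then tracks key outages, key disagreement and the leakage of keys into messages. Main CSI needs a second key generation lemma, whose proof is omitted there. The converse quotes the ergodic converse of \cite{GLE} and asserts that a stationary power policy is optimal.

Here the keys are never extracted, stored or shown to be secret. The pad of a block is a random function of all earlier codeword indices. This makes the messages a hash of independent uniform indices, so their leakage can be computed directly. The encoder never needs to know how much the eavesdropper has learned, and the two CSI cases therefore become one. The only coding theorem used is Shannon's, for the Gaussian channel without secrecy. The saving is in this direct part. Our converse is self-contained, and it also proves the reduction to stationary policies, which does not follow from concavity alone because the outage constraint is not convex.

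The ingredients are known. Applying Jensen's inequality to a collision probability is the basic step of privacy amplification \cite{BBCM,Hayashi}. Viewing the message as a hash of a uniform channel input is familiar from \cite{Hayashi,YAG,TV}. Hashing the entire past, and sorting sequences by their first difference, is the sequential random binning method of Chang, Draper and Sahai \cite{CDS}, who use it to bound errors in source coding. Removing randomization by Lyapunov's theorem goes back to Dvoretzky, Wald and Wolfowitz \cite{DWW}. The formula and the idea of carrying secrecy forward in time belong to \cite{G,Khalil1,Khalil2}. Our contribution is the proof obtained by combining these tools.

Section~\ref{s:model} fixes the model. Section~\ref{s:capacity} states the theorem and explains the argument, and Section~\ref{s:conclusion} concludes. The whole proof is in Appendix~\ref{a:proof}. Appendix~\ref{a:variants} treats two variants of the model and is not needed for it.

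\section{System Model}\label{s:model}

A session has $S$ super-blocks of $B$ blocks, and a block has $N$ channel uses. We number the blocks $t=1,\dots,T$, where $T=SB$. For an input $X_t\in\mathbb{C}^N$, the receiver and the eavesdropper observe
\[
Y_t=\sqrt{H_{m,t}}\,X_t+\Xi_t,\qquad Z_t=\sqrt{H_{e,t}}\,X_t+\Xi'_t,
\]
where the noises are independent standard complex Gaussian vectors. (Each listener has removed the phase of its own gain.) The pairs $\Hm_t=(H_{m,t},H_{e,t})$ are i.i.d.\ copies of a vector $\Hm$ that has a density. The eavesdropper knows all the gains. The legitimate nodes learn $\Theta_t$ at the start of block $t$, where $\Theta_t=\Hm_t$ under \emph{full CSI} and $\Theta_t=H_{m,t}$ under \emph{main CSI}. In both cases the law of $\Theta$ has no atoms.

Logarithms are binary. For gains $\hv=(h_m,h_e)$ and a power $p\ge0$, put
\[
R_m(\hv,p)=\log(1+ph_m),\qquad R_e(\hv,p)=\log(1+ph_e),\qquad R_s=(R_m-R_e)^+ .
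\]
The function $R_s$ is continuous, it is nondecreasing and concave in $p$, and
\begin{equation}\label{e:growth}
R_s(\hv,p)\le R_s(\hv,1)+\log(1+p).
\end{equation}
We assume $\E R_s(\Hm,1)<\infty$, so that the expectations below are finite. The contrary case is settled in Appendix~\ref{a:variants}.

The messages $W_t$ are uniform on $\{0,1\}^k$, where $k=\lceil NR\rceil$, and are independent of each other and of the gains. The encoder forms $X_t$ from $W^t=(W_1,\dots,W_t)$, $\Theta^t$ and private randomness. The decoder forms $\hat W_t$ from $Y^t$ and $\Theta^t$. The power in block $t$ is $P_t=\frac1N\E[\|X_t\|^2\mid\Hm^T]$, which is a function of $\Theta^t$.

\emph{Entropies and mutual informations are always computed with the gains $\Hm^T$ held fixed}, so they are functions of $\Hm^T$. The secrecy outage event $\Oc(t)$ is the union of the equivocation outage and the channel outage,
\[
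\Oc_{\rm eq}(t)=\big\{H(W_t\mid Z^T,(W_i)_{i\ne t})<N(R-\delta)\big\},\qquad
\Oc_{\rm ch}(t)=\big\{I(X_t;Y_t)<NR\big\},
\]
and of any \emph{artificial outage} that the code declares on the basis of $\Theta^t$.

\begin{definition}\label{d:ach}
A rate $R$ is $\epsilon$-achievable if for every $\delta>0$ there is a code with $S,B,N\ge1/\delta$ such that $\frac1T\sum_t\E P_t\le\Pavg+\delta$ and, for every $t>B$,
\begin{equation}\label{e:def}
\Pr(\Oc(t))<\epsilon+\delta,\qquad \Pr\big(\hat W_t\ne W_t\mid\bar\Oc(t)\big)<\delta .
\end{equation}
The supremum of these rates is the secrecy outage capacity $C^\epsilon$.
\end{definition}

\begin{remark}\label{r:cond}
The text of \cite{G} uses the equivocation $H(W_t\mid Z^T)$, but its converse treats the sum of these terms as a joint equivocation. Read literally, its formula is false. To see this, take full CSI, independent Rayleigh gains and $\epsilon>0$. Use Gaussian wiretap codes \cite{LH} in a long first super-block to share one $k$-bit key $K$. Afterwards, send $W_t\oplus K$ with the same $K$ whenever $R_m(\Hm_t,\Pavg)>R$, and stay silent otherwise. The ciphertexts are uniform and jointly independent of $(K,Z^B)$. Hence $I(W_t;Z^T)\le I(K;Z^B)$, which is $o(N)$ outside a set of gains of small probability. Every $R$ with $\Pr(R_m(\Hm,\Pavg)\le R)\le\epsilon$ is then achievable, and such rates are unbounded as $\Pavg\to\infty$. The formula, however, never exceeds $\E[(\log (H_m/H_e))^+]/(1-\epsilon)<\infty$. A similar effect is exploited in \cite{Shah}.

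Conditioning on the other messages excludes this reuse. We claim no credit for the repair: we recall that \cite{GJ} makes it too, although we could not consult that version. Conditioning only makes achievability harder, so our direct part also holds for the equivocation printed in \cite{G}.
\end{remark}

\begin{remark}\label{r:conv}
Definition~\ref{d:ach} makes explicit three conventions that the proof in \cite{G} relies on. First, $S$ is large, so that the unconstrained first super-block is a negligible part of the session. Second, energy is charged in every block, including those in outage.\footnote{The budget may equally be imposed on sample paths. Our code has $\|X_t\|^2\le NP(\Theta_t)$ surely, with $\E P(\Theta)\le\Pavg$. Conversely, if a code keeps to the budget with probability $1-\delta$, silence it and declare outage once the budget would be exceeded. This changes the probabilities in \eqref{e:def} by $O(\delta)$.} Third, artificial outages count as outages. Appendix~\ref{a:variants} shows that the capacity is the same if they are not allowed.
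\end{remark}

\section{Capacity Results}\label{s:capacity}

A \emph{policy} is a measurable function $P(\Theta)\ge0$. We write $R_s(\Hm,P)$ for $R_s(\Hm,P(\Theta))$, and likewise for $R_m$ and $R_e$. With $\Theta=\Hm$ the following statement is Theorem~1 of \cite{G}, and with $\Theta=H_m$ it is Theorem~2.

\begin{theorem}\label{t:main}
Let $0\le\epsilon<1$. Under either full or main CSI,
\begin{equation}\label{e:cap}
C^\epsilon=\max_{P\in\Pc}\ \frac{\E R_s(\Hm,P)}{1-\epsilon},
\end{equation}
where $\Pc$ is the set of policies such that
\[
\E P(\Theta)\le\Pavg,\qquad
\Pr\left(R_m(\Hm,P)<\frac{\E R_s(\Hm,P)}{1-\epsilon}\right)\le\epsilon .
\]
\end{theorem}

The idea of the proof in Appendix~\ref{a:proof} is as follows. In block $t$ the transmitter sends an index $U_t$ of about $NR_m$ bits, of which about $NR_s$ stay hidden from the eavesdropper. When a message is sent, it occupies $k$ bits of the index in the form $W_t\oplus F(U^{t-1})$, where $F$ is a public random function. Whatever $F$ is, the indices are independent and uniform, and the messages are a hash of them. The leakage of this hash is roughly at most
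\[
\log\sum_{j=1}^T 2^{\,(\text{message bits sent in blocks }\le j)\ -\ (\text{bits hidden in blocks }<j)} .
\]
Below the rate \eqref{e:cap}, the exponent is a random walk with negative drift. The first super-block carries no messages and gives the walk a head start, so with high probability no exponent is positive. This exponent is all that remains of the key buffer.

For the converse, Fano's inequality bounds the secure bits of a session by $N\sum_tR_s(\Hm_t,P_t)$. The power of a randomly chosen block then acts as a randomized policy, and Lyapunov's theorem makes it deterministic.

Apart from textbook facts of probability and information theory, we use two classical results.
\begin{itemize}
\item \emph{Shannon's theorem} \cite[Ch.~9]{CT}. On the complex Gaussian channel with unit gain and unit noise, if $r<\log(1+\gamma)$, there are codes of length $N$ with at least $2^{Nr}$ words, each of energy at most $N\gamma$, whose maximal error probability tends to $0$ as $N\to\infty$.
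\item \emph{Lyapunov's theorem} \cite{DWW,Lind}. Let $\Theta$ have an atomless law, let $f(\Theta)\in\mathbb{R}^d$ be integrable, and let $0\le q(\Theta)\le1$. Then there is a set $A$ with $\E[f(\Theta)\ind(\Theta\in A)]=\E[f(\Theta)q(\Theta)]$.
\end{itemize}

\section{Conclusions}\label{s:conclusion}

The secrecy outage capacity is achieved by an ordinary channel code and a pad that depends on the whole past. Its secrecy analysis consists of a variance calculation, a collision count and the law of large numbers, and is the same for full and main CSI. Our encoder remembers every past index, so the proof says nothing about the finite buffer question that is also studied in \cite{G}.

\appendices

\section{Proof of Theorem~\ref{t:main}}\label{a:proof}

\subsection{Achievability}

Fix $P\in\Pc$, let $R^*=\E R_s(\Hm,P)/(1-\epsilon)$, and let $0<R<R^*$ and $\delta>0$. Put $\eta=(1-\epsilon)(R^*-R)/3$ and take $N\ge2/\eta$, so that $k\le N(R+\eta)$. Since $\Theta$ has no atoms, there is a set $A$ with $\Pr(\Theta\in A)=1-\epsilon$ on which $R_m(\Hm,P)\ge R^*$.

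Call block $t$ \emph{active} if $t>B$ and $\Theta_t\in A$, and declare outage in all other blocks. Let $\Ac$ be the set of active blocks, and let $a_j$ be the number of them among $1,\dots,j$. Write $R_{m,t},R_{e,t},R_{s,t}$ for the rates in block $t$ under $P$, and define
\begin{equation}\label{e:nm}
n_t=\lceil N(R_{m,t}-\eta)^+\rceil,\qquad m_t=(n_t-NR_{e,t})^+\ \ge\ N(R_{s,t}-\eta).
\end{equation}
Both legitimate nodes know $n_t$, whereas $m_t$ appears only in the analysis. In an active block, $n_t\ge N(R+2\eta)\ge k$.

\textbf{Encoding:}
For each $n\ge1$, fix a code for the unit-gain Gaussian channel with $2^n$ distinct words of energy at most $N(2^{n/N+\eta/2}-1)$, whose average error probability is within $1/N$ of the best possible. For $n=0$ use the single word $0$. Fix also a function $F$ from finite sequences of binary strings to $\{0,1\}^k$.

In block $t$, draw $U_t$ uniformly from $\{0,1\}^{n_t}$. If the block is active, overwrite its first $k$ bits, denoted $U_t'$, by
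\begin{equation}\label{e:pad}
U_t'=W_t\oplus F(U^{t-1}).
\end{equation}
Send the codeword of $U_t$ divided by $\sqrt{H_{m,t}}$. If $n_t\ge1$ then $n_t/N+\eta/2\le R_{m,t}$, so always $\|X_t\|^2\le NP(\Theta_t)$, and the power constraint holds.

Because $W_t$ is uniform and independent of the past, we have the following property.
\begin{quote}
$(\ast)$\ For fixed gains and any $F$, the indices $U_1,\dots,U_T$ are independent and uniform. In particular, the law of $(U^T,Y^T,Z^T)$ does not depend on $F$.
\end{quote}

\textbf{Decoding and Error Analysis:}
The receiver decodes $\hat U_t$ in every block, and in active blocks it outputs $\hat W_t=\hat U_t'\oplus F(\hat U^{t-1})$. Fix $T$ and the gains, and let $N\to\infty$. By Shannon's theorem, the probability that $\hat U^T\ne U^T$ tends to $0$. By Fano's inequality, every active block then has $I(X_t;Y_t)\ge(1-o(1))n_t-1\ge NR$ for large $N$. Averaging over the gains, bounded convergence gives
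\begin{equation}\label{e:rel}
\Pr(\hat U^T\ne U^T)\to0,\qquad \Pr\big(\{t\in\Ac\}\cap\Oc_{\rm ch}(t)\big)\to0 .
\end{equation}
By $(\ast)$, neither probability depends on $F$.

\textbf{Equivocation Analysis:}
Hold the gains fixed in the next two lemmas. Let $\mu_t(u\mid z)$ be the posterior probability of $U_t=u$ given $Z_t=z$. The first lemma says that about $m_t$ bits of the index stay hidden, whichever channel code is used.

\begin{lemma}\label{l:hidden}
The variable $D_t=m_t+\log\mu_t(U_t\mid Z_t)$ satisfies $\E D_t^+\le3\sqrt N$.
\end{lemma}
\begin{IEEEproof}
Drop the index $t$. If $m=0$ then $D\le0$, so assume $m=n-N\log(1+\gamma)$, where $\gamma=P(\Theta)H_e$. We have $Z=x+\Xi'$, where $x$ is a function of $U$ and $\|x\|^2\le N\gamma$. Let $p(z\mid u)$ and $p(z)$ be the conditional and marginal densities of $Z$, and let $q$ be the density of $\mathcal{CN}(0,(1+\gamma)I_N)$. Bayes' rule $\mu(u\mid z)=2^{-n}p(z\mid u)/p(z)$ gives
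\[
D\ln2=V+\ln\frac{q(Z)}{p(Z)},\qquad
V=\frac{\|Z\|^2}{1+\gamma}-\|\Xi'\|^2
=\frac{\|x\|^2+2\,\mathrm{Re}\langle x,\Xi'\rangle-\gamma\|\Xi'\|^2}{1+\gamma}.
\]
Given $U$, the mean of $V$ is at most $0$ and its variance is $(2\|x\|^2+\gamma^2N)/(1+\gamma)^2\le N$. Hence $\E V^+\le\sqrt N$. Also, $\E(\ln(q/p))^+\le\E[q/p]=1$. Therefore $\E D^+\le(\sqrt N+1)/\ln2\le3\sqrt N$.
\end{IEEEproof}

Now choose the values of $F$ independently and uniformly. Let $L_F=I(W_\Ac;Z^T)$ be the leakage of the active messages when $F$ is used.

\begin{lemma}\label{l:hash}
If the gains satisfy
\begin{equation}\label{e:prefix}
ka_j\le\sum_{t<j}m_t\qquad\text{for all }j\le T,
\end{equation}
then $\E_FL_F\le4T\sqrt N$.
\end{lemma}
\begin{IEEEproof}
By \eqref{e:pad}, $W_\Ac=g_F(U^T)$, where $g_F(u)=\big(u_t'\oplus F(u^{t-1})\big)_{t\in\Ac}$. By $(\ast)$, the posterior of $U^T$ given $Z^T$ is $\mu(v\mid z)=\prod_t\mu_t(v_t\mid z_t)$. Since $H(W_\Ac)=ka_T$,
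\[
L_F=\E\log\sum_v\mu(v\mid Z^T)\,2^{ka_T}\,\ind\big(g_F(v)=g_F(U^T)\big).
\]
The law of $(U^T,Z^T)$ does not depend on $F$, so Jensen's inequality lets us move the average over $F$ inside the logarithm.

Sort the sequences $v$ by the first block $j$ in which they differ from $U^T$, taking $j=T$ for $v=U^T$. In each active block $t>j$, the pads of $v$ and of $U^T$ are values of $F$ at two different arguments, and different blocks use different arguments. So $g_F(v)=g_F(U^T)$ has probability at most $2^{-k(a_T-a_j)}$. The sequences in class $j$ agree with $U^T$ before block $j$, so their total posterior mass is at most $\prod_{t<j}\mu_t(U_t\mid Z_t)$. Hence
\[
\E_FL_F\le\E\log\sum_{j=1}^T2^{ka_j}\prod_{t<j}\mu_t(U_t\mid Z_t)
=\E\log\sum_{j=1}^T2^{\,ka_j-\sum_{t<j}m_t+\sum_{t<j}D_t}.
\]
By \eqref{e:prefix} and Lemma~\ref{l:hidden}, this is at most $\log T+\sum_t\E D_t^+\le4T\sqrt N$.
\end{IEEEproof}

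\textbf{Outage Analysis:}
The variables $\Gamma_t=R_{s,t}-\eta-(R+\eta)\ind(\Theta_t\in A)$, $t\ge1$, are i.i.d.\ with mean at least $\eta>0$. By the strong law of large numbers, the event
\[
\Gc=\Big\{\sum_{t\le j}\Gamma_t\ge R+\eta\ \text{ for all }j\ge B\Big\}
\]
has probability tending to $1$ as $B\to\infty$. Fix $B\ge1/\delta$ with $\Pr(\bar\Gc)<\min(\delta,1-\epsilon)$, and fix any $S\ge1/\delta$. On $\Gc$, condition \eqref{e:prefix} holds. Indeed, $a_j=0$ for $j\le B$, while for $j>B$,
\[
ka_j\le N(R+\eta)\Big(1+\sum_{t<j}\ind(\Theta_t\in A)\Big)\le N\sum_{t<j}(R_{s,t}-\eta)\le\sum_{t<j}m_t .
\]
Averaging Lemma~\ref{l:hash} over the gains shows that some single $F$ has $\E[L_F\ind(\Gc)]\le4T\sqrt N$. We use this $F$.

The messages of inactive blocks are independent of $(W_\Ac,Z^T)$. So every active block has
\begin{equation}\label{e:equiv}
H\big(W_t\mid Z^T,(W_i)_{i\ne t}\big)=k-I\big(W_t;Z^T\mid W_{\Ac\setminus\{t\}}\big)\ge NR-L_F .
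\end{equation}
By Markov's inequality and \eqref{e:rel}, for every $t>B$,
\[
\Pr(\Oc(t))\le\epsilon+\Pr(\bar\Gc)+\frac{4T}{\delta\sqrt N}+o(1)\qquad(N\to\infty).
\]
The limit of the right side is below both $\epsilon+\delta$ and $1$. Outside outage the block is active, so an error there requires $\hat U^T\ne U^T$. By \eqref{e:rel}, both conditions in \eqref{e:def} hold for large $N$. Thus $C^\epsilon\ge R^*$.

\subsection{Converse}

A \emph{randomized policy} is a random variable $Q\ge0$ that is conditionally independent of $\Hm$ given $\Theta$.

\begin{lemma}\label{l:fano}
Suppose that a code of rate $R$ meets Definition~\ref{d:ach} with $\delta<\min(R,1-\epsilon)$, and let $\alpha=(1-\delta)(1-\epsilon-\delta)$. Then there is a randomized policy $Q$ with
\[
\E Q\le\Pavg+\delta,\qquad \Pr(R_m(\Hm,Q)\ge R)\ge\alpha,\qquad \E R_s(\Hm,Q)\ge\alpha R-\delta(R+3).
\]
\end{lemma}
\begin{IEEEproof}
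Take $(\Hm,Q)=(\Hm_\tau,P_\tau)$, where $\tau$ is independent and uniform on $\{1,\dots,T\}$. This is a randomized policy, because the gains are i.i.d.\ and $P_t$ is a function of $\Theta^t$. The first bound is the power constraint. Let $\Tc$ be the set of blocks $t>B$ that are not in outage, so that $\E|\Tc|\ge\alpha T$. For $t\in\Tc$ we have $NR\le I(X_t;Y_t)\le NR_m(\Hm_t,P_t)$, which gives the second bound.

For the third, fix the gains. In each block, couple the two noises so that the weaker output is a degraded version of the stronger. This changes neither the law of $(W^T,Y^T)$ nor that of $(W^T,Z^T)$. We then have the Gaussian wiretap bound \cite{LH}
\begin{equation}\label{e:wt}
I(X_t;Y_t\mid Z_t)\le NR_s(\Hm_t,P_t),
\end{equation}
whose proof we recall. If $h_m\le h_e$, the left side is $0$. Otherwise $Z=\beta Y+\sqrt{1-\beta^2}\,\Xi''$, with $\beta^2=h_e/h_m$ and fresh standard noise $\Xi''$, and
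\[
I(X;Y\mid Z)=h(Y)-h(Z)=h(Y\mid Z)-N\log\big(\pi e(1-\beta^2)\big).
\]
The best scalar linear estimate of $Y$ from $Z$ has mean square error $(1-\beta^2)(1+P_th_m)/(1+P_th_e)$ per symbol. The Gaussian maximum entropy bound on $h(Y\mid Z)$ now gives \eqref{e:wt}.

Let $e_t$ be the error probability in block $t$ for the fixed gains. Then
\begin{align*}
N(R-\delta)|\Tc|&\le\sum_{t\in\Tc}H\big(W_t\mid Z^T,(W_i)_{i\ne t}\big)\le H(W_\Tc\mid Z^T)\\
&\le H(W_\Tc\mid Y^T)+I(X^T;Y^T\mid Z^T)\\
&\le\sum_{t\in\Tc}(1+ke_t)+N\sum_{t=1}^TR_s(\Hm_t,P_t).
\end{align*}
The second inequality is the chain rule. The last uses Fano's inequality, the memorylessness of the channel and \eqref{e:wt}. By \eqref{e:def}, $\E[e_t\ind(t\in\Tc)]\le\delta$. Average over the gains, divide by $NT$, and use $1/N\le\delta$ and $k/N\le R+1$.
\end{IEEEproof}

\begin{lemma}\label{l:pure}
Let $R_j\to R\in(0,\infty)$, and let $Q_j$ be randomized policies with
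\begin{gather*}
\limsup_j\E Q_j\le\Pavg,\qquad \liminf_j\Pr(R_m(\Hm,Q_j)\ge R_j)\ge1-\epsilon,\\
\liminf_j\E R_s(\Hm,Q_j)\ge(1-\epsilon)R .
\end{gather*}
Then some $P\in\Pc$ has $\E R_s(\Hm,P)=(1-\epsilon)R$.
\end{lemma}
\begin{IEEEproof}
\emph{1) Pass to the limit.} The pairs $(\Hm,Q_j)$ are tight, so a subsequence converges in law to some $(\Hm,Q)$. The limit is a randomized policy. Indeed, this property says that $\E[\phi(\Theta,Q)\psi(\Hm)]=0$ for all bounded continuous $\phi$ and all bounded $\psi$ with $\E[\psi(\Hm)\mid\Theta]=0$. The identity passes to the limit because the law of $\Hm$ is fixed and $\psi$ is an $L^1$ limit of bounded continuous functions. Fatou's lemma, the portmanteau theorem, and the uniform integrability supplied by \eqref{e:growth} give, respectively,
\begin{equation}\label{e:three}
\E Q\le\Pavg,\qquad\Pr(R_m(\Hm,Q)\ge R)\ge1-\epsilon,\qquad\E R_s(\Hm,Q)\ge(1-\epsilon)R .
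\end{equation}

\emph{2) Remove the randomization.} Put $\Pinv=(2^R-1)/H_m$ and $J=\ind(Q\ge\Pinv)$. Define
\[
q(\Theta)=\Pr(J=1\mid\Theta),\qquad p_i(\Theta)=\E[Q\mid\Theta,J=i],\qquad \rho(\theta,p)=\E[R_s(\Hm,p)\mid\Theta=\theta].
\]
Where $p_i$ is undefined, set it equal to $\Pinv$. Then $p_1\ge\Pinv$ and $\E q\ge1-\epsilon$. Write $\rho_i=\rho(\Theta,p_i(\Theta))$. Since $\rho$ is concave in $p$,
\[
\E Q=\E[qp_1+(1-q)p_0],\qquad \E R_s(\Hm,Q)=\E\rho(\Theta,Q)\le\E[q\rho_1+(1-q)\rho_0].
\]
On each cell $\{\ell\le p_0+p_1<\ell+1\}$, $\ell=0,1,\dots$, the vector $(1,\,p_1-p_0,\,\rho_1-\rho_0)$ is integrable by \eqref{e:growth}. Apply Lyapunov's theorem to it cell by cell, replacing $q$ by the indicator of a set $A$. The policy $\tilde P$ that equals $p_1$ on $A$ and $p_0$ elsewhere satisfies \eqref{e:three} in place of $Q$. Moreover, $\tilde P\ge\Pinv$ on $A$, and we may shrink $A$ to have probability exactly $1-\epsilon$.

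\emph{3) Obtain equality.} The policy $P_0=\Pinv\ind(\Theta\in A)\le\tilde P$ satisfies
\[
\E R_s(\Hm,P_0)\le\E R_m(\Hm,P_0)=(1-\epsilon)R\le\E R_s(\Hm,\tilde P).
\]
By dominated convergence and the intermediate value theorem, some $P$ on the segment from $P_0$ to $\tilde P$ has $\E R_s(\Hm,P)=(1-\epsilon)R$. It uses no more power than $\tilde P$, and it has $R_m\ge R$ on $A$. So $P\in\Pc$.
\end{IEEEproof}

By Lemma~\ref{l:fano} and \eqref{e:growth}, every achievable rate obeys $(1-\epsilon)R\le\E R_s(\Hm,1)+\log(1+\Pavg)$. Hence $C^\epsilon$ is finite. If $C^\epsilon=0$, the zero policy attains it. Otherwise, apply Lemma~\ref{l:fano} to achievable rates $R_j\to C^\epsilon$ with $\delta_j\to0$. Lemma~\ref{l:pure} then gives $P\in\Pc$ with $\E R_s(\Hm,P)/(1-\epsilon)=C^\epsilon$. Together with achievability, this proves \eqref{e:cap}, including the attainment of the maximum. \hfill\IEEEQEDclosed

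\section{Two Variants of the Model}\label{a:variants}

\subsection{No Artificial Outages}

Suppose that $\Oc(t)=\Oc_{\rm eq}(t)\cup\Oc_{\rm ch}(t)$. The converse is unaffected. Call a block \emph{idle} if $t>B$ and $\Theta_t\notin A$. Its message is not delivered, so for achievability we must put all idle blocks in actual outage, except with small probability. A silent block, with $n_t=0$, is in channel outage. If $\epsilon=0$, there are almost surely no idle blocks. If $\delta\ge R$, equivocation outage is impossible, and we keep all idle blocks silent.

Otherwise, change only the last super-block, and set $n_t=0$ in its idle blocks. The first of these, $t_0$, exists with probability $1-(1-\epsilon)^B$. Choose $c>0$ so that $\Pr(H_e<c\mid\Theta\notin A)$ is small, and then $p$ with $\log(1+pc)>R$. Let $\Sigma$ be the modulo-two sum of the messages of all idle blocks up to and including $t_0$. In block $t_0$, send $\Sigma$ with a code of power $p$ that is reliable at gain $c$. Keep the later idle blocks silent.

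If $H_{e,t_0}\ge c$, the eavesdropper can decode $\Sigma$. Every idle $t\le t_0$ then has $H(W_t\mid Z^T,(W_i)_{i\ne t})\le H(\Sigma\mid Z^T)=o(N)$, which is an equivocation outage. The idle messages and $Z_{t_0}$ are jointly independent of the active messages, the indices and the other outputs. So Lemma~\ref{l:hash} and \eqref{e:equiv} still apply. Condition \eqref{e:prefix} holds on $\Gc\cap\{\sum_{t\le T-B}\Gamma_t\ge B(R+\eta)\}$, and the probability of the second event tends to $1$ as $S\to\infty$. The extra average power is at most $p/T$. Choosing $B$, then $c$ and $p$, then $S$, and finally $N$ gives \eqref{e:def}.

\subsection{Infinite Expected Secrecy Rate}

If $\E R_s(\Hm,1)=\infty$, then \eqref{e:cap} holds with a supremum in place of the maximum. Achievability did not use finiteness. For the converse, let $R>0$ be achievable. Lemma~\ref{l:fano} and Steps 1 and 2 of Lemma~\ref{l:pure}, with the terms in $R_s$ dropped, give a set $A$ of probability $1-\epsilon$ with $\E[\Pinv\ind(\Theta\in A)]\le\Pavg$. Any $R'\in(0,R)$ therefore leaves some spare power $\sigma\in(0,1]$, and the policies
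\[
P_c=\frac{2^{R'}-1}{H_m}\,\ind(\Theta\in A)+\sigma\ind(H_m<c),\qquad c\ge0,
\]
meet the power constraint. The quantity $\E R_s(\Hm,P_c)$ is finite and continuous in $c$, and is at most $(1-\epsilon)R'$ at $c=0$. It tends to infinity, because $R_s(\hv,\sigma)\ge\sigma R_s(\hv,1)$. So some $P_c$ lies in $\Pc$ and has value $R'$.

A positive supremum is not attained in this case. Since $R_s<R_m$ almost surely wherever power is spent, a policy in $\Pc$ of value $R>0$ uses strictly more power than inversion at rate $R$ on a set of probability $1-\epsilon$. The same construction then gives a larger value.

\begin{thebibliography}{99}

\bibitem{Wyner} A.~D. Wyner, ``The wire-tap channel,'' \emph{Bell Syst. Tech. J.}, vol.~54, no.~8, pp.~1355--1387, 1975.

\bibitem{LH} S.~K. Leung-Yan-Cheong and M.~E. Hellman, ``The Gaussian wire-tap channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~4, pp.~451--456, 1978.

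\bibitem{GLE} P.~K. Gopala, L.~Lai, and H.~El~Gamal, ``On the secrecy capacity of fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~10, pp.~4687--4698, 2008.

\bibitem{Khalil1} K.~Khalil, M.~Youssef, O.~O. Koyluoglu, and H.~El~Gamal, ``On the delay limited secrecy capacity of fading channels,'' arXiv:0901.2616, 2009.

\bibitem{Khalil2} K.~Khalil, O.~O. Koyluoglu, H.~El~Gamal, and M.~Youssef, ``Opportunistic secrecy with a strict delay constraint,'' arXiv:0907.3341, 2009.

\bibitem{G} O.~Gungor, J.~Tan, C.~E. Koksal, H.~El-Gamal, and N.~B. Shroff, ``Secrecy outage capacity of fading channels,'' arXiv:1112.2791, Dec. 2011.

\bibitem{Bas} Y.~O. Basciftci, O.~Gungor, C.~E. Koksal, and F.~Ozguner, ``On the secrecy capacity of block fading channels with a hybrid adversary,'' arXiv:1312.0060, 2013.

\bibitem{GJ} O.~Gungor, J.~Tan, C.~E. Koksal, H.~El-Gamal, and N.~B. Shroff, ``Secrecy outage capacity of fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~9, 2013.

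\bibitem{BBCM} C.~H. Bennett, G.~Brassard, C.~Cr\'epeau, and U.~M. Maurer, ``Generalized privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, no.~6, pp.~1915--1923, 1995.

\bibitem{Hayashi} M.~Hayashi, ``Exponential decreasing rate of leaked information in universal random privacy amplification,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~6, pp.~3989--4001, 2011.

\bibitem{YAG} M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via output statistics of random binning,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~11, pp.~6760--6786, 2014.

\bibitem{TV} H.~Tyagi and A.~Vardy, ``Universal hashing for information theoretic security,'' arXiv:1412.4958, 2014.

\bibitem{CDS} C.~Chang, S.~Draper, and A.~Sahai, ``Lossless coding for distributed streaming sources,'' arXiv:cs/0610144, 2006.

\bibitem{DWW} A.~Dvoretzky, A.~Wald, and J.~Wolfowitz, ``Relations among certain ranges of vector measures,'' \emph{Pacific J. Math.}, vol.~1, pp.~59--74, 1951.

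\bibitem{Shah} S.~M. Shah, S.~Parameswaran, and V.~Sharma, ``Previous messages provide the key to achieve Shannon capacity in a wiretap channel,'' arXiv:1404.5945, 2014.

\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.

\bibitem{Lind} J.~Lindenstrauss, ``A short proof of Liapounoff's convexity theorem,'' \emph{J. Math. Mech.}, vol.~15, pp.~971--972, 1966.

\end{thebibliography}

\end{document}
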